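\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\title{Tiling distributive lattices with copies of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $P$ be a poset with a unique maximal and a unique minimal element. By theorems of Gruslys, Leader and Tomon, and of Tomon, divisibility is the only obstruction to partitioning a large Boolean lattice into copies of $P$. The proofs depend on the Boolean lattice being a high cartesian power.

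We show that no product structure is needed. There is a constant $C=C(P)$ such that in every finite distributive lattice of height $\ell$ with more than $\ell^{C}$ elements, all but at most $|P|-1$ elements can be covered by disjoint copies of $P$. This is best possible up to the value of $C$. More generally, it is enough that most elements have large degree in the cover graph. For chains, no assumption on the shape of the lattice is required: for every $h$, all but finitely many finite distributive lattices can be partitioned into chains of size $h$ and at most one shorter chain.
\end{abstract}

\section{Introduction}

All posets in this paper are finite. A subset of a poset is a \emph{copy} of $P$ if the order induced on it is isomorphic to $P$. We call $P$ \emph{bounded} if it has a unique maximal and a unique minimal element. The \emph{height} of a poset is the size of its largest chain, and the \emph{width} is the size of its largest antichain.

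Sands \cite{sands} and Griggs \cite{griggs} asked whether a large Boolean lattice $2^{[n]}$ can be cut into chains of a prescribed size. Lonc showed that it can.

\begin{theorem}[\cite{lonc}]\label{thm:lonc}
For every $h$ and all sufficiently large $n$, the lattice $2^{[n]}$ has a partition into chains, all but at most one of which have size $h$.
\end{theorem}

Lonc also conjectured that chains can be replaced by other posets. Gruslys, Leader and Tomon \cite{GLT} proved that a bounded poset whose size is a power of $2$ tiles every large Boolean lattice. For a bounded poset of any size, Tomon \cite{almost} covered all but a constant number of elements, and he extended this to the cartesian powers of a fixed connected poset. He then settled the problem for Boolean lattices completely.

\begin{theorem}[\cite{packing}]\label{thm:tomon}
For every poset $P$ and all sufficiently large $n$, disjoint copies of $P$ can cover all but at most $|P|-1$ elements of $2^{[n]}\setminus\{\emptyset,[n]\}$.
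\end{theorem}

In these results the host poset is a high power of a fixed poset, and the tilings in \cite{GLT,almost,packing} are assembled from its factors. The natural wider setting for such questions is the class of distributive lattices, that is, of set families closed under union and intersection. It contains Young's lattice $L(m,n)$ of partitions in an $m\times n$ box, the lattices of plane partitions and the free distributive lattices. None of these is a nontrivial product. Kahn and Saks \cite{KS}, proving a conjecture of Faigle and Sands, showed that the width of a distributive lattice $L$ is $o(|L|)$. By Dilworth's theorem, chains of size $h$ can therefore cover all but $o(|L|)$ elements. We know of no earlier exact tiling theorem of the above kind for general distributive lattices.

Our main result is such a theorem. The \emph{degree} of an element is the number of elements that cover it or are covered by it.

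\begin{customthm}{A}\label{thm:A}
For every bounded poset $P$ there is a positive integer $D$ with the following property. Let $L$ be a distributive lattice in which at most $|L|/D$ elements have degree less than $D$. Then all but at most $|P|-1$ elements of $L$ can be covered by disjoint copies of $P$. In particular, $L$ can be partitioned into copies of $P$ if and only if $|P|$ divides $|L|$.
\end{customthm}

This gives a dichotomy: a distributive lattice can be tiled up to divisibility unless its size is polynomial in its height.

\begin{corollary}\label{cor:height}
For every bounded poset $P$ there is a constant $C$ such that the conclusion of Theorem \ref{thm:A} holds for every distributive lattice of height $\ell$ with more than $\ell^{C}$ elements.
\end{corollary}

A polynomial bound cannot be avoided, as the grid $[m]^{e}$ contains no copy of $P$ if $e$ is smaller than the order dimension of $P$. Theorem \ref{thm:A} applies, for example, to $L(m,n)$ whenever $m$ and $n$ are both large, to large free distributive lattices, and to the lattice of divisors of any integer with many distinct prime factors. For $L=2^{[n]}$ it gives a new proof of the main results of \cite{GLT,almost}.

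If $P$ is a chain, the assumption on the degrees can be dropped. Thus Theorem \ref{thm:lonc} holds in all distributive lattices.

\begin{customthm}{B}\label{thm:B}
For every $h$ there is an $N$ such that every distributive lattice with at least $N$ elements can be partitioned into chains of size $h$ and at most one shorter chain.
\end{customthm}

Section \ref{sec:prelim} contains our notation and tools, and an outline of the argument. In Section \ref{sec:local} we study the Boolean intervals of a distributive lattice. In Section \ref{sec:global} we derive an expansion and a connectivity property, and in Section \ref{sec:tiling} we turn these into a tiling. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P$ is a fixed bounded poset of size $p\geq 2$; the case $p=1$ is trivial. Let $P^{-}$ be $P$ without its maximum, and let $P^{+}$ be $P$ without its minimum. An element is \emph{above} a set if it is strictly larger than all members of the set, and \emph{below} is defined similarly. A copy of $P^{-}$ together with any element above it is a copy of $P$, and so is a copy of $P^{+}$ together with any element below it. This freedom to exchange the top or the bottom of a copy is also central in \cite{GLT,almost}.

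\subsection{Distributive lattices}

By Birkhoff's theorem, we may assume that $L$ is the family of down-sets of a poset $Q$, ordered by inclusion. The height of $L$ is $|Q|+1$. For $x\in L$, let $\Rem(x)$ be the set of maximal elements of $x$, and let $\Add(x)$ be the set of minimal elements of $Q\setminus x$. Put $r(x)=|\Rem(x)|$ and $a(x)=|\Add(x)|$, so that $\deg(x)=a(x)+r(x)$. For all $x,y\in L$ we have
\begin{equation}\label{eq:degrees}
r(x\cup y)\leq r(x)+r(y),\qquad a(x\cap y)\leq a(x)+a(y),\qquad r(x\cup y)\leq r(x)+|y\setminus x|.
\end{equation}
Reversing the order of $L$ exchanges $a$ and $r$, and we use this symmetry freely.

A \emph{cube} is a set of the form $\{x\cup X':X'\subseteq X\}$ with $X\subseteq\Add(x)$. It is a copy of $2^{X}$, and its \emph{$i$-th level} consists of the elements with $|X'|=i$. The choice $X=\Add(x)$ gives the \emph{upper cube} of $x$. The \emph{lower cube} of $x$ is $\{x\setminus X':X'\subseteq \Rem(x)\}$. The \emph{Lubell mass} of $F\subseteq L$ in a cube is the sum, over the levels of the cube, of the proportion of the level that belongs to $F$.

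We prove the two theorems together. Say that $L$ is \emph{$\varepsilon$-admissible} if
\begin{description}
\item[Setting A:] at most $\varepsilon|L|$ elements have degree less than $1/\varepsilon$;
\item[Setting B:] $P$ is a chain, and the width of $L$ is at most $\varepsilon|L|$.
\end{description}
In Setting A, let $\mu(F)$ be the largest Lubell mass of $F$ in a cube. In Setting B, let $\mu(F)$ be the size of the largest chain in $F$. In both settings $\mu$ is monotone and subadditive. In both, $\mu(F)$ is at least the Lubell mass of $F$ in any cube, since this mass is the expected number of elements of $F$ on a random maximal chain of the cube.

\subsection{Tools}

We quote three theorems. The first is due to M\'eroueh.

\begin{theorem}[\cite{meroueh}]\label{thm:lubell}
For every poset $R$ there is a constant $\lambda(R)$ such that every $F\subseteq 2^{[n]}$ containing no copy of $R$ satisfies $\sum_{X\in F}\binom{n}{|X|}^{-1}\leq\lambda(R)$.
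\end{theorem}

We take $\lambda(R)$ to be an integer with $\lambda(R)\geq |R|$. Then every $F\subseteq L$ with no copy of $R$ satisfies $\mu(F)\leq\lambda(R)$, provided that in Setting B the poset $R$ is a chain.

The second is the four functions theorem of Ahlswede and Daykin.

\begin{theorem}[\cite{AD}]\label{thm:AD}
Let $f_1,f_2,f_3,f_4:L\to[0,\infty)$ satisfy $f_1(x)f_2(y)\leq f_3(x\cup y)f_4(x\cap y)$ for all $x,y\in L$. Then $(\sum f_1)(\sum f_2)\leq(\sum f_3)(\sum f_4)$.
\end{theorem}

\begin{corollary}\label{cor:AD}
Let $A,B,U,V,S\subseteq L$. Suppose that for all $x\in A$ and $y\in B$ we have $x\cup y\in U$ and $x\cap y\in V$, and at least one of these two elements is in $S$. Then $|A||B|\leq 4|S|(|U|+|V|)$.
\end{corollary}

\begin{proof}
We may assume that $A$ and $B$, and hence the other three sets, are nonempty. Put $\theta=(|U|+|V|)/|S|$. Theorem \ref{thm:AD} applies to $f_1=1_A$, $f_2=1_B$, $f_3=\theta 1_S+1_U$ and $f_4=1_S+\theta^{-1}1_V$. Here $\sum f_3\leq 2(|U|+|V|)$ and $\sum f_4\leq 2|S|$.
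\end{proof}

The third is Thomassen's theorem on orientations.

\begin{theorem}[\cite{thomassen}]\label{thm:orient}
Let $p\geq2$, and let $H$ be a loopless $(2p^2+p)$-edge-connected multigraph. If the integers $(b_v)_{v\in V(H)}$ sum to $|E(H)|$ modulo $p$, then $H$ has an orientation in which every vertex $v$ has outdegree congruent to $b_v$ modulo $p$.
\end{theorem}

We also need a matroid version of Haxell's condition for matchings in hypergraphs \cite{haxell}. It is a consequence of the work of Aharoni and Berger \cite{AB}, and we include a direct proof by Haxell's method. The \emph{corank} of a flat is the rank of the matroid minus the rank of the flat.

\begin{lemma}\label{lem:matroid}
Let $M$ be a matroid on a finite set $E$, and assign to each $e\in E$ a nonempty set $\sigma(e)$ of at most $b$ points. Suppose that for every flat $\Phi$ of corank $\rho\geq1$, no set of at most $2b\rho$ points meets all the sets $\sigma(e)$ with $e\notin\Phi$. Then $M$ has a base whose sets $\sigma(e)$ are pairwise disjoint.
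\end{lemma}

\begin{proof}
Say that two elements \emph{conflict} if their sets intersect. Let $I$ be a largest independent set without conflicts, and suppose that it is not a base. For a sequence $e_1,\dots,e_j$ of elements of $E$, where $j\geq 0$, let $Y_i$ be the set of elements of $I$ that conflict with $e_i$, and write $Y_{<i}=Y_1\cup\dots\cup Y_{i-1}$. We consider the sequences such that
\begin{enumerate}
\item[(i)] $e_i$ is not in the span of $I\setminus Y_{<i}$;
\item[(ii)] $e_i$ conflicts with no element of $\{e_1,\dots,e_{i-1}\}\cup Y_{<i}$;
\item[(iii)] $Y_i\neq\emptyset$ for $i<j$.
\end{enumerate}
By (ii), the elements $e_i$ are distinct and the sets $Y_i$ are disjoint. Choose $I$ and the sequence so that $(|Y_1|,\dots,|Y_j|,\infty)$ is lexicographically minimal.

Suppose that $j=0$ or $Y_j\neq\emptyset$, and let $Y=Y_{<j+1}$. The span of $I\setminus Y$ has corank at least $|Y|+1$, while the sets assigned to $e_1,\dots,e_j$ and to the elements of $Y$ have at most $2b|Y|$ points in total. Hence the sequence can be extended, contradicting minimality.

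Thus $Y_j=\emptyset$. By the maximality of $I$, the set $I\cup\{e_j\}$ contains a circuit, and by (i) this circuit meets $Y_{<j}$. Let $l$ be the least index such that the circuit contains some $f\in Y_l$. Then $I'=(I\setminus\{f\})\cup\{e_j\}$ is independent and has no conflicts. As $e_j$ lies in the span of $I\setminus Y_{<l}$, the sequence $e_1,\dots,e_l$ satisfies (i) for $I'$. The sets $Y_1,\dots,Y_{l-1}$ are unchanged and $Y_l$ loses $f$, so (ii) and (iii) hold as well. This again contradicts minimality.
\end{proof}

\subsection{Outline of the proof}

As in \cite{packing}, we use absorption. Our absorbers are copies of certain posets, called towers, which can still be tiled up to divisibility after a small proportion of their elements is deleted.

We start with an arbitrary maximal family of disjoint large towers. Theorem \ref{thm:expansion} allows us to give each uncovered element its own small tower, lying above or below it and made of elements borrowed from the large towers. This partitions $L$ into blocks, each of which can be tiled up to divisibility.

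To correct the residues we use switches. A switch is a copy of $P$ with two alternative tops or two alternative bottoms, and we view it as an edge between the blocks containing the alternatives. Theorem \ref{thm:connect} yields disjoint switches that form a highly edge-connected multigraph on the blocks. Choosing an alternative in every switch means orienting this multigraph, so Theorem \ref{thm:orient} finishes the proof.

Both Theorem \ref{thm:expansion} and Theorem \ref{thm:connect} say that deleting a set $W$ does damage proportional to $|W|$, however small $W$ is compared with $L$. For elements of large degree, this comes from counting in the cubes at the element. An element of small degree may have no large cube nearby. We reach one by taking its union or intersection with a typical element of $L$, and Corollary \ref{cor:AD} controls the overlaps.

\section{Counting in cubes}\label{sec:local}

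\subsection{A double counting argument}

In this section, $k$ is a positive integer and $W\subseteq L$. For $x\in L$ with $a(x)>k$, let $m^{+}(x)$ be the sum over $i=1,\dots,k$ of the proportion of the $i$-th level of the upper cube of $x$ that belongs to $W$. If $r(x)>k$, define $m^{-}(x)$ in the same way, using the $k$ levels just under $x$ in its lower cube.

\begin{lemma}\label{lem:count}
Let $\theta\geq1$, and let $A\subseteq L$ satisfy $r(x)+k\leq\theta(a(x)-k)$ for all $x\in A$. Then
$$\sum_{x\in A}m^{+}(x)\leq\theta^{k}\min\{k,\mu(A)\}\,|W|.$$
\end{lemma}

\begin{proof}
Let $w\in W$ lie on level $i$ of the upper cube of $x\in A$, where $1\leq i\leq k$. Then $x$ lies in the lower cube of $w$, and $r(w)\leq r(x)+k$ by \eqref{eq:degrees}. The contribution of $w$ to $m^{+}(x)$ is therefore
$$\binom{a(x)}{i}^{-1}\leq\theta^{k}\binom{r(w)}{i}^{-1}.$$
For fixed $w$, the sum of the terms $\binom{r(w)}{i}^{-1}$ over $x$ is the mass of $A$ on at most $k$ levels of the lower cube of $w$. This is at most $\min\{k,\mu(A)\}$.
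\end{proof}

For $x$ of degree at least $8k^2$, put $m(x)=m^{+}(x)$ if $a(x)\geq r(x)$, and $m(x)=m^{-}(x)$ otherwise.

\begin{corollary}\label{cor:gain}
If every element of $A$ has degree at least $8k^2$, then $\sum_{x\in A}m(x)\leq4\mu(A)|W|$.
\end{corollary}

\begin{proof}
The elements with $a(x)\geq r(x)$ have $a(x)\geq4k^2$, so Lemma \ref{lem:count} applies to them with $\theta=1+2/(3k)$, and $\theta^k\leq2$. The other elements are treated symmetrically.
\end{proof}

\begin{corollary}\label{cor:small}
For all $\lambda,\eta>0$ and all sufficiently small $\varepsilon$, if $L$ is $\varepsilon$-admissible and $\mu(F)\leq\lambda$, then $|F|\leq\eta|L|$.
\end{corollary}

\begin{proof}
In Setting B, the set $F$ is a union of at most $\lambda$ antichains, so $|F|\leq\lambda\varepsilon|L|$. In Setting A, apply Corollary \ref{cor:gain} with $W=L$ and $k=\lfloor(8\varepsilon)^{-1/2}\rfloor$ to the elements of $F$ of degree at least $1/\varepsilon$. Each of them has $m(x)=k$, so $|F|\leq(\varepsilon+4\lambda/k)|L|$.
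\end{proof}

\subsection{Typical and spoiled elements}

Set $d=30000k^2$. An element $y$ is \emph{balanced} if $\deg(y)\geq d$ and $a(y)/8\leq r(y)\leq8a(y)$. In Setting A, the \emph{typical} elements are the balanced ones. In Setting B, the elements of degree less than $d$ are also called typical.

\begin{lemma}\label{lem:typical}
If $L$ is $\varepsilon$-admissible and $\varepsilon\leq1/d$, then at least $|L|/2$ elements are typical.
\end{lemma}

\begin{proof}
Let every $x$ with $\deg(x)\geq d$ and $r(x)<a(x)/8$ send weight $1/a(x)$ to each element $w$ covering it. Here $r(w)\leq r(x)+1\leq a(x)/7$, so every $w$ receives at most $1/7$ in total. Hence there are at most $|L|/7$ such elements $x$. By symmetry, at most $2|L|/7$ elements of degree at least $d$ are not balanced. In Setting A, at most $|L|/d$ further elements are not typical.
\end{proof}

Call $x$ \emph{large} if $\deg(x)\geq d/18$. A large element \emph{looks up} if $r(x)\leq40a(x)$, and it \emph{looks down} if $a(x)\leq40r(x)$. Every large element looks in at least one direction. If $x$ looks up, then $a(x)\geq d/738\geq40k$.

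We say that $x$ is \emph{spoiled} if one of the following holds.
\begin{enumerate}
\item[(S1)] $x\in W$.
\item[(S2)] $x$ looks up and $m^{+}(x)\geq40^{-k}$, or $x$ looks down and $m^{-}(x)\geq40^{-k}$.
\item[(S3)] (Setting B only.) Either $r(x)<2d$ and some $w\in W\cup\{Q\}$ satisfies $w\supseteq x$ and $|w\setminus x|\leq k$, or $a(x)<2d$ and some $w\in W\cup\{\emptyset\}$ satisfies $w\subseteq x$ and $|x\setminus w|\leq k$.
\end{enumerate}

\begin{lemma}\label{lem:spoiled}
There is a constant $C_k$, depending only on $k$, such that at most $C_k(|W|+1)$ elements are spoiled.
\end{lemma}

\begin{proof}
Lemma \ref{lem:count} applies with $\theta=50$ to the set of elements that look up. So at most $2k\cdot2000^{k}|W|$ elements satisfy (S2). If $x$ and $w$ are as in the first alternative of (S3), then every $z$ with $x\subseteq z\subseteq w$ has $r(z)<2d+k$. Thus $x$ is reached from $w$ in at most $k$ downward steps, with fewer than $2d+k$ choices at each step. The second alternative is symmetric.
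\end{proof}

A set $X\subseteq L$ is \emph{rich} if $\mu(X\setminus W)\geq k-1$. Write $[x,y]=\{z\in L:x\subseteq z\subseteq y\}$. A pair $x\subseteq y$ is \emph{good} if one of the intervals $[\emptyset,x]$, $[x,y]$, $[y,Q]$ is rich.

\begin{lemma}\label{lem:rich}
Let $x$ be unspoiled. The following statements and their duals hold.
\begin{enumerate}
\item[(a)] If $x$ looks up, $X\subseteq\Add(x)$ and $|X|\geq a(x)/20$, then $[x,x\cup X]$ is rich.
\item[(b)] In Setting B, if $r(x)<2d$, then $[x,Q]$ is rich.
\item[(c)] Let $y\supseteq x$ be unspoiled. If $x$ and $y$ are both large, or if we are in Setting B, then the pair $x\subseteq y$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|X|-k\geq a(x)/40$, so $\binom{a(x)}{i}\leq40^k\binom{|X|}{i}$ for $i\leq k$. Hence the mass of $W$ on levels $1,\dots,k$ of the cube $[x,x\cup X]$ is at most $40^km^{+}(x)<1$.

(b) As (S3) fails, there is a chain of $k$ elements obtained from $x$ by adding one element of $Q$ at a time, and this chain avoids $W$.

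(c) In Setting B, part (b) and its dual settle the cases $r(y)<2d$ and $a(x)<2d$. So we may assume that $x$ and $y$ are large. If $x$ looks down or $y$ looks up, we are done by (a). Otherwise $a(x)>40r(x)$ and $r(y)>40a(y)$, and by symmetry we may assume that $a(x)\geq r(y)$. Every element of $\Add(x)\setminus y$ belongs to $\Add(y)$, so $X=\Add(x)\cap y$ has at least $a(x)-a(y)\geq a(x)/2$ elements. Since $x$ looks up, $[x,x\cup X]\subseteq[x,y]$ is rich by (a).
\end{proof}

The next lemma is the link between the local structure of $L$ and the four functions theorem.

\begin{lemma}\label{lem:pair}
Let $x\in L$, let $y$ be typical, and suppose that $x\cup y$ and $x\cap y$ are unspoiled.
\begin{enumerate}
\item[(a)] If $\deg(x)<d$, then $[\emptyset,x]$ or $[x,Q]$ is rich.
\item[(b)] If $x$ and $y$ are also unspoiled, then one of $x\cup y$ and $x\cap y$ forms a good pair with each of $x$ and $y$.
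\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is not balanced, then we are in Setting B and $\deg(y)<d$. Now (b) follows from Lemma \ref{lem:rich}(c). In (a) we have $r(x\cup y)<2d$, so Lemma \ref{lem:rich}(b) applies to $x\cup y$.

From now on $y$ is balanced, so $d\leq9r(y)$. Note that
\begin{equation}\label{eq:split}
\Rem(y)\cap x\subseteq\Rem(x\cap y)\qquad\text{and}\qquad\Rem(y)\setminus x\subseteq\Rem(x\cup y).
\end{equation}
One of the two sets on the left has at least $r(y)/2\geq d/18$ elements, so one of $x\cap y$ and $x\cup y$ is large. If $\deg(x)\geq d$, then (b) follows from Lemma \ref{lem:rich}(c). It remains to prove (a) and (b) when $\deg(x)<d$.

Case 1: $|\Rem(y)\cap x|\geq r(y)/2$. Then $x\cap y$ is large, and by \eqref{eq:degrees} and \eqref{eq:split},
$$a(x\cap y)\leq d+8r(y)\leq17r(y)\leq34r(x\cap y).$$
So $x\cap y$ looks down, and $[\emptyset,x\cap y]$ is rich. This gives both (a) and (b).

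Case 2: the set $X=\Rem(y)\setminus x$ has at least $r(y)/2$ elements. Then $z=x\cup y$ is large. If $z$ looks up, then $[z,Q]$ is rich, which gives (a) and (b). Otherwise $z$ looks down. We have $r(z)\leq d+r(y)\leq20|X|$, so $[z\setminus X,z]\subseteq[x,z]$ is rich by the dual of Lemma \ref{lem:rich}(a). This gives (a), and shows that $x\subseteq z$ is good. If $y$ is unspoiled, then $y\subseteq z$ is good by Lemma \ref{lem:rich}(c).
\end{proof}

\section{Expansion and connectivity}\label{sec:global}

\subsection{Expansion}

\begin{theorem}\label{thm:expansion}
Let $\lambda$ and $K$ be positive integers, let $\varepsilon$ be sufficiently small, and let $L$ be $\varepsilon$-admissible. Let $U$ be an up-set and $V$ a down-set of $L$, let $A\subseteq U\cap V$ be nonempty, and let $W\subseteq L$. If $\mu(A)$, $\mu(U\setminus W)$ and $\mu(V\setminus W)$ are at most $\lambda$, then $|W|>K|A|$.
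\end{theorem}

\begin{proof}
Suppose that $|W|\leq K|A|$. We use the notation of Section \ref{sec:local} with $k=8\lambda K+\lambda+2$.

Let $x\in A$ have degree at least $d$. Its upper cube lies in $U$ and its lower cube lies in $V$, so $m(x)\geq k-\lambda\geq8\lambda K$. By Corollary \ref{cor:gain}, there are at most $4\lambda|W|/(8\lambda K)\leq|A|/2$ such elements. Hence the set $A'$ of elements of $A$ of degree less than $d$ has size at least $|A|/2$.

Let $x\in A'$ and let $y$ be typical. Neither $[x,Q]\subseteq U$ nor $[\emptyset,x]\subseteq V$ is rich, because $k-1>\lambda$. By Lemma \ref{lem:pair}(a), one of $x\cup y\in U$ and $x\cap y\in V$ is spoiled. Corollary \ref{cor:AD}, together with Lemmas \ref{lem:typical} and \ref{lem:spoiled}, gives
$$\frac{|A|}{2}\cdot\frac{|L|}{2}\leq4C_k(K+1)|A|\,(|U|+|V|).$$
On the other hand, for any given $\eta>0$ and small enough $\varepsilon$, Corollary \ref{cor:small} shows that $A$, $U\setminus W$ and $V\setminus W$ have at most $\eta|L|$ elements. So $|U|,|V|\leq(K+1)\eta|L|$, and we get $1\leq32C_k(K+1)^2\eta$. This is false if $\eta$ is small.
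\end{proof}

\subsection{Connectivity}

A \emph{switch} consists of a \emph{body} and two distinct \emph{ends}. Either the body is a copy of $P^{-}$ and both ends are above it, or the body is a copy of $P^{+}$ and both ends are below it. A switch has $p+1$ elements, and its body forms a copy of $P$ with either end. For $W\subseteq L$, let $\Gamma(W)$ be the graph on $L\setminus W$ in which two elements are adjacent if they are the ends of a switch disjoint from $W$.

\begin{theorem}\label{thm:connect}
There is a positive integer $C_0=C_0(P)$ such that the following holds for all sufficiently small $\varepsilon$. If $L$ is $\varepsilon$-admissible and $W\subseteq L$, then all but at most $C_0(|W|+1)$ elements of $L$ lie in a single component of $\Gamma(W)$.
\end{theorem}

\begin{proof}
Let $R$ consist of three copies of $P$, each lying entirely below the next. We use the notation of Section \ref{sec:local} with $k=\lambda(R)+2$, so every rich set contains a copy of $R$ that avoids $W$.

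\begin{claim}\label{claim:good}
If $x\subseteq y$ is a good pair and $x,y\notin W$, then $x$ and $y$ are in the same component of $\Gamma(W)$.
\end{claim}

\begin{proof}
We may assume that $x\neq y$. If $[\emptyset,x]$ or $[y,Q]$ is rich, then $x$ and $y$ are adjacent. Otherwise, take a copy of $R$ in $[x,y]\setminus W$ and an element $z$ of its middle part. The top part contains a copy of $P^{+}$ above $x$ and $z$, and the bottom part contains a copy of $P^{-}$ below $z$ and $y$. So $z$ is adjacent to both $x$ and $y$.
\end{proof}

Let $S$ be the set of spoiled elements. By Lemma \ref{lem:spoiled}, it suffices to show that all but $1000|S|$ elements lie in one component. We may thus assume that $|S|<|L|/1000$. By Lemma \ref{lem:typical}, the set $Y$ of unspoiled typical elements has size at least $0.49|L|$.

Let $X$ be any union of components, let $x\in X\setminus S$ and let $y\in Y\setminus X$. By Lemma \ref{lem:pair}(b) and Claim \ref{claim:good}, one of $x\cup y$ and $x\cap y$ is spoiled. Corollary \ref{cor:AD} with $U=V=L$ gives
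\begin{equation}\label{eq:cut}
|X\setminus S|\cdot|Y\setminus X|\leq8|S||L|.
\end{equation}
If every component had fewer than $|L|/7$ elements of $Y$, we could choose $X$ with $|L|/7\leq|X\cap Y|\leq2|L|/7$. The left-hand side of \eqref{eq:cut} would then be at least $|L|^2/35$, which is too large. So some component contains at least $|L|/7$ elements of $Y$. Taking $X$ to be the union of the other components, we get $|X\setminus S|\leq56|S|$. As $W\subseteq S$, this component misses at most $57|S|$ elements of $L$.
\end{proof}

\section{Constructing the tiling}\label{sec:tiling}

In this section we prove the following common form of our two theorems.

\begin{theorem}\label{thm:main}
If $\varepsilon=\varepsilon(P)$ is sufficiently small and $L$ is $\varepsilon$-admissible, then disjoint copies of $P$ can cover all but at most $p-1$ elements of $L$. In Setting B, the uncovered elements can be chosen to form a chain.
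\end{theorem}

\subsection{Towers}

Let $G$ be the set $P\times P^{-}\times P^{+}$ with the lexicographic order, in which two triples are compared in the first coordinate where they differ. Put $g=|G|=p(p-1)^2\geq p$. Fixing the last two coordinates gives a copy of $P$, so $G$ can be partitioned into copies of $P$.

A copy of $G$ together with any $p$ elements above it can also be partitioned into copies of $P$. Indeed, fix $v\in P^{+}$, split $P\times P^{-}\times\{v\}$ into $p$ copies of $P^{-}$, and complete each of them with one of the new elements. The rest of $G$ is partitioned as before. In the same way, a copy of $G$ can absorb any $p$ elements below it.

An \emph{$s$-tower} is a union of $s$ copies of $G$, called \emph{layers}, each lying entirely below the next. If $P$ is a chain, then every tower is a chain.

\begin{lemma}\label{lem:tower}
Let $s\geq10g$. Let $T$ be an $s$-tower, possibly with one extra element above or below it. After deleting any set of at most $s/(10g)$ elements of $T$, all but at most $p-1$ of the remaining elements can be covered by disjoint copies of $P$.
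\end{lemma}

\begin{proof}
Call a layer \emph{intact} if none of its elements is deleted. There is an intact layer $G_0$ with at least $0.4s$ intact layers on each side of it. Consider the remaining elements that are not in intact layers. Let $J^{-}$ be the set of those below $G_0$, and let $J^{+}$ be the set of those above it. Distribute the elements of $G_0$ between $J^{-}$ and $J^{+}$ so that $p$ divides $|J^{-}|$. Now $|J^{-}|+|J^{+}|\leq s/10+g+1\leq0.3s$.

Split $J^{-}$ into sets of size $p$, and let each of them be absorbed by its own intact layer above $G_0$. Do the same with all but at most $p-1$ elements of $J^{+}$, using the intact layers below $G_0$. The unused intact layers are partitioned into copies of $P$.
\end{proof}

With $C_0$ from Theorem \ref{thm:connect}, define
$$t=2p^2+p,\qquad c=40g^2(p+1),\qquad s_1=4C_0(p+1)ct,\qquad s_2=20g^2s_1.$$
These numbers depend only on $P$, and both $s_1$ and $s_2$ are divisible by $20g(p+1)$. For $s\in\{s_1,s_2\}$, a \emph{block of order $s$} is obtained from an $s$-tower, possibly with one extra element above or below it, by deleting at most $s/(20g)$ elements. It has between $s$ and $2gs$ elements.

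\subsection{Partitioning into blocks}

\begin{lemma}\label{lem:blocks}
If $\varepsilon$ is sufficiently small, then every $\varepsilon$-admissible lattice $L$ can be partitioned into blocks.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be a maximal family of disjoint $s_2$-towers in $L$, and let $F$ be the set of uncovered elements. Call $(x,T)$ an \emph{attachment} if $x\in F$, the set $T\subseteq L\setminus F$ is an $s_1$-tower, and $x$ is above or below $T$. Put $K=2g^2s_1s_2$.

\begin{claim}\label{claim:attach}
If $A\subseteq F$ is nonempty and $|W|\leq K|A|$, then there is an attachment $(x,T)$ with $x\in A$ and $T\cap W=\emptyset$.
\end{claim}

\begin{proof}
Suppose not, and let $U$ and $V$ be the up-set and the down-set generated by $A$. Let $R_1$ be an $s_1$-tower with a new minimum and a new maximum added, and let $R_2$ be an $s_2$-tower. The minimum of a copy of $R_1$ in $U$ contains some $x\in A$, and then $x$ is below the tower of this copy. Hence $U\setminus(F\cup W)$ contains no copy of $R_1$. The same is true of $V\setminus(F\cup W)$, while $F$ contains no copy of $R_2$. Therefore $\mu(A)$, $\mu(U\setminus W)$ and $\mu(V\setminus W)$ are at most $\lambda(R_1)+\lambda(R_2)$. This contradicts Theorem \ref{thm:expansion}.
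\end{proof}

In particular, every $x\in F$ is in some attachment. Consider the matroid on the attachments in which a set is independent if its elements $x$ are distinct. The complement of a flat of corank $\rho$ consists of all attachments of some $\rho$ elements of $F$. Let $\sigma(x,T)$ be the set of members of $\mathcal{T}$ that meet $T$, so that $1\leq|\sigma(x,T)|\leq gs_1$. Any $2gs_1\rho$ members of $\mathcal{T}$ have $K\rho$ elements in total, so Claim \ref{claim:attach} verifies the hypothesis of Lemma \ref{lem:matroid}.

We obtain an attachment $(x,T_x)$ for every $x\in F$ such that no member of $\mathcal{T}$ meets two of the towers $T_x$. The sets $\{x\}\cup T_x$ are disjoint blocks of order $s_1$. Each member of $\mathcal{T}$ loses at most $gs_1=s_2/(20g)$ elements to them, so what is left of it is a block of order $s_2$.
\end{proof}

\subsection{Correcting the residues}

\begin{proof}[Proof of Theorem \ref{thm:main}]
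Partition $L$ into blocks by Lemma \ref{lem:blocks}. Split each block of order $s$ into at most $s/(20g(p+1))$ \emph{cells} of size at most $c$. Let $H$ be the multigraph on the set of blocks that has one edge for every switch whose ends lie in two different blocks, joining these blocks. By Theorem \ref{thm:connect} with $W=\emptyset$, all but at most $C_0$ elements of $L$ lie in the blocks of one component of $H$. Every block has at least $s_1>C_0$ elements, so $H$ is connected.

\begin{claim}\label{claim:trees}
There are $t$ edge-disjoint spanning trees of $H$ such that no cell meets two of the switches used in them.
\end{claim}

\begin{proof}
Let $M$ be the direct sum of $t$ copies of the graphic matroid of $H$. For an element $e$ of $M$, let $\sigma(e)$ be the set of at most $p+1$ cells meeting the corresponding switch. We check the hypothesis of Lemma \ref{lem:matroid}.

Let $\Phi$ be a flat of corank $\rho\geq1$. In one of the $t$ copies of $H$, the edges in $\Phi$ form a spanning subgraph with $q\geq1+\rho/t$ components. These components divide $L$ into $q$ classes, each of which is a union of blocks. Suppose that some set of at most $2(p+1)\rho$ cells meets $\sigma(e)$ for every $e\notin\Phi$, and let $W$ be the union of these cells. Then every switch whose ends are in different classes meets $W$, so every component of $\Gamma(W)$ lies in one class. Each class has at least $s_1$ elements, so Theorem \ref{thm:connect} gives
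$$\frac{s_1\rho}{t}\leq s_1(q-1)\leq C_0(|W|+1)\leq3C_0(p+1)c\rho.$$
This contradicts the choice of $s_1$. Hence Lemma \ref{lem:matroid} applies, and the base it provides consists of the required trees.
\end{proof}

Let $H'$ be the union of these trees. Its switches are pairwise disjoint, and together they contain at most $s/(20g)$ elements of any block of order $s$. For a block $B$, let $n_B$ be the number of elements of $B$ that are in none of the bodies of these switches. Fix a block $B_0$. Either $H'$ has a single vertex, or it is $t$-edge-connected. By Theorem \ref{thm:orient}, it has an orientation in which every block $B\neq B_0$ has outdegree congruent to $n_B$ modulo $p$. Here the residue at $B_0$ is chosen to make the sum correct.

For each edge of $H'$, take the copy of $P$ formed by the body of the switch and by its end in the tail of the edge, and remove these copies from $L$. By Lemma \ref{lem:tower}, all but at most $p-1$ of the remaining elements of each block can be covered by disjoint copies of $P$. For $B\neq B_0$ the number of remaining elements is divisible by $p$, so all of them are covered. Thus at most $p-1$ elements of $L$ are uncovered, and they lie in $B_0$. In Setting B, the block $B_0$ is a chain.
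\end{proof}

\section{Conclusion}\label{sec:end}

We now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:main} in Setting A with $\varepsilon=1/D$, where $D$ is sufficiently large. The number of uncovered elements is less than $p$ and congruent to $|L|$ modulo $p$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:height}]
An element $x\in L$ is determined by $\Rem(x)$, and $|Q|=\ell-1$. Hence at most $\ell^{D}$ elements have degree less than $D$. If $|L|>\ell^{2D}$, then $\ell\geq2$ and $\ell^{D}<2^{-D}|L|\leq|L|/D$. So we can take $C=2D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the theorem of Kahn and Saks \cite{KS}, for every $\varepsilon>0$, every sufficiently large distributive lattice $L$ has width at most $\varepsilon|L|$. Apply Theorem \ref{thm:main} in Setting B, with $P$ a chain of size $h$.
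\end{proof}

Let us check the examples mentioned earlier. Young's lattice $L(m,n)$ has height $mn+1$ and $\binom{m+n}{m}$ elements, so Corollary \ref{cor:height} applies once $\min\{m,n\}$ is large in terms of $P$. The free distributive lattice on $n$ generators has height at most $2^n+1$ and at least $2^{\binom{n}{\lfloor n/2\rfloor}}-2$ elements, so the corollary applies for large $n$. Finally, in a product of $D$ or more distributive lattices, each with at least two elements, every degree is at least $D$. This covers the lattices of divisors.

The assumption of Theorem \ref{thm:A} cannot be replaced by a lower bound on the average degree. Suppose that $P$ is not a chain, and place a chain of size $p2^{n}$ on top of $2^{[n]}$. The result is a distributive lattice of average degree at least $n/(p+1)$. Every copy of $P$ uses at least two elements of $2^{[n]}$, so disjoint copies of $P$ cover less than half of this lattice.

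Our proof uses both extreme elements of $P$, and it does not extend Theorem \ref{thm:tomon} to posets that are not bounded. For such posets the number of uncovered elements can grow with the height: if $P$ has no element comparable to all the others, then no copy of $P$ contains an element comparable to all of $L$, and a stack of large Boolean lattices has many such elements. Corollary \ref{cor:small} does show that for any poset $P$, a maximal family of disjoint copies covers all but an $o(1)$ proportion of a lattice as in Theorem \ref{thm:A}, where $o(1)\to0$ as $D\to\infty$. We expect that much more is true.

\begin{conjecture}
For every poset $P$ there is a constant $C$ such that in every distributive lattice of height $\ell$, disjoint copies of $P$ can cover all but at most $\ell^{C}$ elements.
\end{conjecture}

For bounded posets this follows from Corollary \ref{cor:height}.

We have also not tried to estimate the constants. For Boolean lattices, Tomon \cite{chains} showed that Theorem \ref{thm:lonc} holds as soon as $n=\Omega(h^2)$, which is the right order of magnitude. It would be interesting to decide whether Theorem \ref{thm:B} holds with $N=2^{O(h^2)}$.

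\end{document}
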